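# Latent Class Analysis with Class-specific Unspecified Baseline Hazards for Time-to-event Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite mixtures of Cox models in which every latent class has its own unspecified baseline hazard. We prove that the number of classes and all parameters are identifiable, but that the standard way of fitting the model fails. The nonparametric maximum likelihood estimator (NPMLE) is inconsistent outside a nowhere dense set of parameters, and BIC computed from it selects the largest model offered, whatever the truth. We then propose a penalized likelihood estimator that needs no bound on the parameters or on the number of classes. It selects the number of classes with strong consistency. Under a rank condition, which we show to be necessary, it is asymptotically normal and semiparametric efficient for the covariate effects and all cumulative hazards.

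## 1. Introduction

Patients who share a diagnosis often belong to subtypes with different causes and different courses. Given time-to-event data on such a population, one wants to know how many subtypes there are, how the risk in each evolves over time, and which covariates drive it.

Fei, Hanfelt and Peng (2022) approach these questions through a mixture of Cox models with multinomial logistic class probabilities. They motivate the model by the expectation that subtypes differ in baseline hazard as well as in covariate effects. Their theory, however, takes the number of classes as known and the baseline hazards as constant multiples of one function. This rules out a population in which one subtype is at risk early and another late. Their conditions do not address identifiability, and their support for BIC comes from simulation.

Mixtures with a separate unspecified baseline for each class have been used for some time. Eng and Hanlon (2014) fit them by an EM algorithm with one Breslow update per class, which targets the NPMLE. Root-$n$ rates have been reported for a penalized version (You et al., 2018), and consistency for a variant with partly observed labels (Detais and Dupuy, 2008). Other algorithms smooth the hazards between iterations (Bordes and Chauveau, 2016; Nagpal et al., 2021). Pei, Peng and Xu (2024) and Talafha (2025) select the number of classes by penalizing the mixing proportions. We are not aware of an estimator for this model that has been proved both to select the number of classes consistently and to be efficient.

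We give such an estimator and explain why the usual one cannot serve. Theorem 1 establishes identifiability. Theorem 2 shows that the NPMLE is generically inconsistent, and that each additional class raises its log-likelihood by an amount of order $n$, even when an ordinary Cox model generated the data. Theorems 3 and 4 show that a total variation penalty on the log hazards, together with a charge per class, repairs both defects.

Technically, the NPMLE fails because it gives each observed event to a single class. It thereby inherits the bias of classification likelihood (Bryant and Williamson, 1978). The closest earlier finding is that of Ma and Wang (2012), who showed that an NPMLE of the component distributions is inconsistent in mixtures with known subject-specific weights. Identification through covariate variation follows Elbers and Ridder (1982) and Jiang and Tanner (1999) in spirit. Our efficiency proof combines the penalized score argument of Mammen and van de Geer (1997) with an information operator analysis of the kind used by Murphy (1995). For order selection in parametric mixtures, see Keribin (2000) and Gassiat and van Handel (2013).

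## 2. Data, notation and models

### 2.1 Data and notation

Let $T$ be the event time, $C\le\tau$ the censoring time, and $X\in\mathbb R^p$ the covariates. We observe $n$ independent copies of $O=(\tilde T,\Delta,X)$, where $\tilde T=T\wedge C$ and $\Delta=I(T\le C)$. Write $\tilde x=(1,x^T)^T$ and $G(t|x)=\Pr(C\ge t\mid X=x)$. The true and empirical laws of $O$ are $P$ and $P_n$. For a function on $[0,\tau]$, let $\|\eta\|_{BV}=\sup|\eta|+\mathrm{TV}(\eta)$, where TV is total variation.

### 2.2 The assumed models

Given $X=x$, a subject belongs to class $l\in\{1,\dots,L\}$ with probability $p_l(x)$ and then has hazard $\lambda_l(t)r_l(x)$, where

$$p_l(x)=\frac{\exp(\alpha_l^T\tilde x)}{\sum_k\exp(\alpha_k^T\tilde x)},\quad \alpha_1=0,\qquad r_l(x)=\exp(\beta_l^Tx).$$

Put $\theta=(\alpha,\beta)$, $\eta_l=\log\lambda_l$ and $\Lambda_l(t)=\int_0^t\lambda_l$. The parameter $\psi=(\theta,\eta_1,\dots,\eta_L)$ is restricted only by $\|\eta_l\|_{BV}<\infty$. The model of Fei et al. is the case $\lambda_l=e^{a_l}\lambda_1$.

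The density of $O$ is

$$f_\psi(t,\delta,x)=\sum_l p_l(x)\{\lambda_l(t)r_l(x)\}^\delta\exp\{-\Lambda_l(t)r_l(x)\}$$

with respect to the measure $\mu$ that equals $G(t|x)\,dt\,P_X(dx)$ on $\delta=1$ and $\Pr(C\in dt|x)P_X(dx)$ on $\delta=0$. We write

$$w_l(t,x)=p_l(x)r_l(x)\exp\{-\Lambda_l(t)r_l(x)\},$$

so that $f_\psi(t,1,x)=\sum_l\lambda_l(t)w_l(t,x)$. The true parameter $\psi_0$ has $L_0$ classes and density $f_0$. The Hellinger distance is given by $d_H^2(f,g)=\int(\sqrt f-\sqrt g)^2d\mu$.

### 2.3 Identifiability

The following conditions refer to the true parameter.

- **(C1)** $C$ is independent of $T$ given $X$, and $G(\tau|X)$ is bounded away from zero.
- **(C2)** $X$ is bounded and $E(\tilde X\tilde X^T)$ is nonsingular. Moreover $X=(U,Z)$, where $U$ has at least one coordinate and has a Lebesgue density given $Z$. The part $Z$ may be discrete or absent.
- **(C3)** Write $\beta_l=(\beta_l^U,\beta_l^Z)$. For each $l\ne k$, either (i) $\beta_l^U\ne\beta_k^U$, or (ii) $Z$ is absent, $\beta_l\neq0$, and $\Lambda_l(t)\ne\Lambda_k(t)$ for all $t\in(0,\tau]$.
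- **(C4)** The functions $\exp(\alpha_l^T\tilde x+\beta_l^Tx)$, $l\le L_0$, are linearly independent in $L_2(P_X)$.

Condition (C1) describes independent censoring with an administrative end of study, and (C2) asks for one continuous covariate. Under (C3)(i) the baselines may cross or coincide, while (C3)(ii) admits classes with common covariate effects. Some such condition is needed, since two classes with $\beta_l=\beta_k=0$ and proportional probabilities can be merged. Condition (C4) holds if the coefficients of $U$ in these exponents are distinct. Thus (C3) and (C4) hold for all $\theta_0$ outside finitely many proper linear subspaces, whatever the baselines. All proofs are in the Appendix.

**Theorem 1.** *Assume (C1)–(C3).*

*(a) The infimum of $d_H(f_\psi,f_0)$ over all $\psi$ with fewer than $L_0$ classes is positive.*

*(b) If $\psi$ has $L_0$ classes and $f_\psi=f_0$ $\mu$-almost everywhere, then after relabelling it has the same $\theta$ and the same $\Lambda_1,\dots,\Lambda_{L_0}$ as $\psi_0$.*

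## 3. Estimation and inference

### 3.1 The nonparametric likelihood

The NPMLE lets $\Lambda_l$ be a step function with a jump $d_{il}\ge0$ at each event time $\tilde T_i$, and maximizes

$$\ell_n(\theta,d)=\sum_i\log\sum_lp_l(X_i)\{d_{il}r_l(X_i)\}^{\Delta_i}\exp\{-\Lambda_l(\tilde T_i)r_l(X_i)\}.\tag{1}$$

Let $\ell_L^*$ be the supremum of (1) with $L$ classes. Let $q_{il}$ be the posterior probability of class $l$ for subject $i$, and put

$$R_{il}=\sum_{j:\tilde T_j\ge\tilde T_i}q_{jl}r_l(X_j).$$

Differentiation gives

$$\frac{\partial\ell_n}{\partial d_{il}}=\frac{w_l(\tilde T_i,X_i)}{\sum_kd_{ik}w_k(\tilde T_i,X_i)}-R_{il}.\tag{2}$$

Call $(\theta,d)$ *stationary* if (2) is always nonpositive and vanishes whenever $d_{il}>0$. Every local maximizer is stationary. So is the limit of any convergent EM run started from positive jumps. Indeed, the update $d_{il}\leftarrow q_{il}/R_{il}$ multiplies $d_{il}$ by the ratio of the two terms in (2), and a limiting ratio above one would make $d_{il}$ diverge.

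At a stationary point, every event $i$ satisfies

$$d_{il}=q_{il}/R_{il},\qquad q_{il}>0\ \Longrightarrow\ l\in\arg\max_k\ w_k(\tilde T_i,X_i)/R_{ik}.\tag{3}$$

Apart from ties, each event is therefore assigned entirely to one class.

To state the consequence, define at the true parameter $\gamma_l=E\{G(\tau|X)w_l(\tau,X)\}$. Let $\mathcal A_l$ be the set of $x$ at which $l$ is the unique maximizer of $w_k(\tau,x)/\gamma_k$, and let

$$Q_{kl}=\gamma_k^{-1}E\{G(\tau|X)w_k(\tau,X)I(X\in\mathcal A_l)\}.$$

**Theorem 2.** *Assume (C1) and (C2).*

*(a) For every $L\ge1$ and every $\psi_0$,*
$$\liminf_{n\to\infty} n^{-1}(\ell^*_{L+1}-\ell^*_L)>0\quad\text{almost surely.}$$

*(b) Assume also (C3) and $L=L_0\ge2$. Then $Q$ is a stochastic matrix with a unique invariant probability vector. Unless $(\gamma_l\lambda_l(\tau-))_l$ is proportional to that vector, almost surely no subsequence of stationary points satisfies*
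$$|\hat\theta-\theta_0|+\max_l\sup_{t\le\tau}|\hat\Lambda_l(t)-\Lambda_l(t)|\to0.$$

*(c) Let $X$ be uniform on $(-1,1)$, $C=\tau=1$, $L=L_0=2$, $p_1=p_2=1/2$, $\beta_1=1$, $\beta_2=-1$ and $\lambda_1=\lambda_2=\varepsilon$. For every small enough $\varepsilon>0$, almost surely no subsequence of local maximizers of (1) has $\hat\theta\to\theta_0$.*

By (a), any criterion that charges $o(n)$ per class eventually selects the largest $L$ in a fixed range. This includes AIC and BIC based on the dimension of $\theta$.

The exceptional parameters in (b) form a closed, nowhere dense subset of those satisfying (C3). Indeed, $Q$ and $\gamma$ depend continuously on $\theta_0$ and the values $\Lambda_l(\tau)$, and one can perturb $\lambda_1(\tau-)$ while holding these fixed. Part (b) makes no assumption about how $\theta$ is estimated. It therefore also covers procedures that penalize $\theta$ or use constant class probabilities, as long as the jumps are fitted by maximum likelihood. Part (c) shows that the inconsistency reaches the regression parameters themselves.

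Theorem 2 does not apply to the estimator of Fei et al., in which the classes share one jump per event. It shows that their method cannot be extended by giving each class its own jumps.

### 3.2 Penalized likelihood and EM algorithm

Let $\bar\alpha=L^{-1}\sum_l\alpha_l$. We define $\hat\psi$, including its number of classes $\hat L$, as a maximizer over all $L\ge1$ and all $\psi$ of

$$P_n\log f_\psi-\kappa_nJ(\psi)-\rho_nL,\qquad J(\psi)=\sum_{l=1}^L\big(|\alpha_l-\bar\alpha|^2+|\beta_l|^2+\|\eta_l\|_{BV}^2\big).\tag{4}$$

The tuning sequences satisfy

$$n^{-2/3}\log^2n=o(\kappa_n),\qquad\kappa_n=o(n^{-1/2}),\qquad\kappa_n=o(\rho_n),\qquad\rho_n\to0.$$

For example, one may take $\kappa_n=n^{-3/5}$ and $\rho_n=n^{-1/2}$.

For each $L$ the problem is finite-dimensional. Replacing $\lambda_l$ by its average on each open interval between consecutive observed times leaves the likelihood unchanged and does not increase $J$.

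An EM algorithm increases (4) at each iteration. The E-step computes $q_{il}$ from $f_\psi$. The M-step consists of a ridge-penalized weighted multinomial regression for $\alpha$ and, for each class, the concave maximization over $(\beta,\eta)$ of

$$\frac1n\sum_iq_{il}\Big[\Delta_i\{\eta(\tilde T_i)+\beta^TX_i\}-\int_0^{\tilde T_i}e^{\eta(s)+\beta^TX_i}ds\Big]-\kappa_n(|\beta|^2+\|\eta\|_{BV}^2).$$

### 3.3 Selecting the number of latent classes

**Theorem 3.** *Assume (C1)–(C3). Almost surely, for all large $n$, a maximizer of (4) exists and every maximizer has $\hat L=L_0$. After relabelling, almost surely*
$$|\hat\theta-\theta_0|+\sum_l\Big\{\|\hat\eta_l-\eta_l\|_{L_2}+\sup_{t\le\tau}|\hat\Lambda_l(t)-\Lambda_l(t)|\Big\}\to0.$$

In particular, this gives a consistent choice of the number of classes when the baselines are proportional, as in Fei et al.

### 3.4 Asymptotic normality and variance estimation

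Consider directions $v=(a,b,h)$ for $(\alpha,\beta,\eta)$ with $L_0$ classes and $a_1=0$. Let $\mathbb H$ be the Hilbert space of directions with $h_l\in L_2[0,\tau]$, with norm $\|v\|$. Let $\mathbb B$ be the Banach space of directions with $h_l$ of bounded variation, with norm $\|v\|_{\mathbb B}$. The score is

$$\dot\ell_\psi v=\sum_lq_l(O)\Big[\bar a_l(X)+\Delta\{h_l(\tilde T)+b_l^TX\}-r_l(X)\int_0^{\tilde T}(h_l+b_l^TX)\,d\Lambda_l\Big],\tag{5}$$

where $q_l$ is the posterior class probability and $\bar a_l(x)=a_l^T\tilde x-\sum_kp_k(x)a_k^T\tilde x$. Write $\dot\ell=\dot\ell_{\psi_0}$ and $\mathcal I(v,v')=P\{(\dot\ell v)(\dot\ell v')\}$.

A *target* $\phi(\psi)$ is a coordinate of $\theta$ or a value $\Lambda_l(t)$. Its derivative $\chi(v)$ at $\psi_0$ is the corresponding coordinate of $(a,b)$, or $\int_0^th_l\,d\Lambda_l$.

For variance estimation, split $[0,\tau]$ into $m_n$ equal intervals. Let $e_1,e_2,\dots$ list the coordinate directions of $\theta$ and the indicators of these intervals in each class. Let $\hat{\mathcal I}$ be the matrix with entries $P_n\{(\dot\ell_{\hat\psi}e_j)(\dot\ell_{\hat\psi}e_k)\}$. Let $\hat\chi$ be the vector with entries $\chi(e_j)$, computed with $\hat\Lambda$ in place of $\Lambda$.

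**Theorem 4.** *Assume (C1)–(C3).*

*(a) Suppose (C4) holds. For each target there is a unique $g_\chi\in\mathbb H$ with $\mathcal I(g_\chi,\cdot)=\chi$, and uniformly over targets*
$$\phi(\hat\psi)-\phi(\psi_0)=P_n\dot\ell g_\chi+o_p(n^{-1/2}).$$
*Hence $\sqrt n(\hat\theta-\theta_0,\hat\Lambda_1-\Lambda_1,\dots,\hat\Lambda_{L_0}-\Lambda_{L_0})$ converges weakly, in the supremum norm, to a zero-mean Gaussian limit with covariances $\mathcal I(g_\chi,g_{\chi'})$. The estimator is regular and semiparametric efficient in the model with $L_0$ known.*

*(b) If (C4) holds, $m_n\to\infty$ and $m_n^4\kappa_n\to0$, then $\hat\chi^T\hat{\mathcal I}^{-1}\hat\chi\to\mathcal I(g_\chi,g_\chi)$ in probability.*

*(c) If (C4) fails, no estimator of $(\Lambda_1,\dots,\Lambda_{L_0})$ has supremum error $o_p(n^{-1/3})$ uniformly over a $\mathbb B$-neighborhood of $\psi_0$, even if $L_0$ and $\theta_0$ are known.*

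## 4. Discussion

Latent class Cox models need neither proportional baselines nor a known number of classes for root-$n$ efficient inference. They do need the hazards to borrow information across neighboring event times, which class-specific Breslow updates do not. Theorem 4 also allows proportionality to be checked, through confidence intervals for contrasts of $\log\{\Lambda_l(t)/\Lambda_k(t)\}$ at different times.

The results have limits. Theorems 3 and 4 concern the global maximizer of (4) at a fixed true parameter, whereas EM may stop at a local maximum. Identification relies on the logistic and log-linear forms and on a continuous covariate. We report no numerical study, and the constants in $\kappa_n$ and $\rho_n$ remain to be calibrated. We have not settled whether BIC is consistent in the proportional-baseline submodel.

## Appendix: Proofs

Throughout, $c$ and $K$ are positive constants that do not depend on $n$. "Eventually" means almost surely for all large $n$. Outer probability is used where needed.

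### A.1 Proof of Theorem 1

An *exponential polynomial* is a finite sum of real polynomials in $u$ multiplied by functions $\exp(a^Tu)$ with real $a$.

**Lemma 1.** *Let $(b_j,\nu_j)$ be finitely many distinct pairs, with $\nu_j>0$ and at most one $b_j$ equal to zero. Let $\Pi_j$ be exponential polynomials. If $\sum_j\Pi_j(u)\exp\{-\nu_j\exp(b_j^Tu)\}=0$ on a set of positive Lebesgue measure, then every $\Pi_j$ is zero.*

*Proof.* The sum is entire, so it vanishes for all complex $u$. Discard the zero $\Pi_j$ and suppose some remain. At least two remain, so some remaining $b_j$ is nonzero.

Choose a real $u_0$ at which no remaining $\Pi_j$ vanishes. Choose a real $e$ such that distinct $b_j$ give distinct $b_j^Te$ and $b^*=\max_jb_j^Te>0$. Put $u=u_0+(s+i\pi/b^*)e$ and let $s\to\infty$.

Along this line each $\Pi_j$ is a nonzero sum of complex polynomials in $s$ times real exponentials. Hence $e^{-Ks}\le|\Pi_j|\le e^{Ks}$ for large $s$. The terms with $b_j^Te=b^*$ share one $b_j$, so their $\nu_j$ are distinct, and their second factors equal $\exp\{\nu_j\exp(b_j^Tu_0)e^{b^*s}\}$. All other second factors have modulus at most $\exp\{o(e^{b^*s})\}$. Among the former terms, the one with the largest $\nu_j$ therefore dominates the whole sum, a contradiction. ∎

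Fix $z$ and $t>0$. As a function of $u$, the survival probability in true class $l$ is $\exp\{-\nu_l\exp(b_l^Tu)\}$, with $b_l=\beta_l^U$ and $\nu_l=\Lambda_l(t)\exp(z^T\beta_l^Z)$. By (C3) these pairs satisfy Lemma 1. With (C2), this gives

$$\text{for }t>0,\text{ the }w_l(t,\cdot)\text{ are linearly independent on every set of positive }P_X\text{-probability.}\tag{6}$$

*Matching.* Let $S_0$ be the true conditional survival function. Suppose that
$$S_0(t|u,z)=\sum_{j\le L}p_j'(u)s_j(u)$$
on a set of positive measure. Here the $p_j'$ are multinomial logistic probabilities, and each $s_j$ is either constant or of the form $\exp\{-\nu\exp(b^Tu)\}$ with $b\neq0$ and $\nu>0$.

Clear the logistic denominators, collect the terms with constant $s_j$ into one, and apply Lemma 1. Each pair $(b,\nu)$ with $b\ne0$ then carries the same total weight on both sides. Since the weights sum to one, the constant terms also carry the same total weight. All weights are positive, so $L\ge L_0$. If $L=L_0$, the two sides agree term by term.

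*Part (a).* Suppose $d_H(f_{\psi_m},f_0)\to0$ with a fixed $L<L_0$. By (C1), the survival probabilities at $\tau$ converge in $L_1(P_X)$, hence almost surely along a subsequence. Fix a $z$ for which they converge on a set of $u$ of positive measure.

Consider the finitely many sequences of affine functions of $u$ given by $(\alpha_j-\alpha_k)^T\tilde x$ and $\log\Lambda_j(\tau)+\beta_j^Tx$. Along a further subsequence, each one either converges or, after division by the norm of its coefficients, converges to a nonzero affine function. In the second case it tends to $\pm\infty$ off a hyperplane.

These hyperplanes cut the space into open cells, one of which meets the convergence set in positive measure. On that cell, the class probabilities converge to a multinomial logistic model on a nonempty subset of the classes. Each class survival probability converges to $0$, to $1$, or to some $\exp\{-\nu\exp(b^Tu)\}$. Matching now gives $L\ge L_0$, a contradiction.

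*Part (b).* The survival functions agree for all $t\le\tau$ and almost every $x$. For almost every $z$ and each $t>0$, matching pairs the classes of $\psi$ with the true classes.

The pairing does not depend on $(z,t)$. If $Z$ is present, it is determined by the $\beta^U_l$. If $Z$ is absent, the sets of $t$ on which a given class of $\psi$ matches the various true classes are disjoint, closed in $(0,\tau]$, and cover $(0,\tau]$. So one of them is the whole interval.

Thus $\beta_l^U$, $\log\Lambda_l(t)+Z^T\beta_l^Z$ and $p_l(X)$ agree almost surely under the two parameters. Nonsingularity of $E(\tilde X\tilde X^T)$ completes the proof. ∎

### A.2 Proof of Theorem 2

**Part (a).** We split one class into two and gain a multiple of $n$.

*Step 1: a formula for the profile likelihood.* We use the identity $\log\sum_ly_l=\max_q\sum_lq_l\log(y_l/q_l)$, with the maximum over probability vectors (Hathaway, 1986). Apply it to each subject in (1), now treating the $q_{il}$ as free variables and defining $R_{il}$ from them. The jumps enter through $\sum_{i,l}\Delta_i(q_{il}\log d_{il}-d_{il}R_{il})$, which is largest at $d_{il}=q_{il}/R_{il}$. Hence $\ell_L^*=\sup_{\theta,q}F(\theta,q)$, where

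$$F=\sum_{i,l}q_{il}\log p_l(X_i)+\sum_{i,l}\Delta_iq_{il}\log\frac{r_l(X_i)}{R_{il}}-\sum_{i,l}(1-\Delta_i)q_{il}\log q_{il}-\sum_i\Delta_i.\tag{7}$$

Terms with $q_{il}=0$ are zero. The entropy terms of the events have cancelled. Also $\ell_L^*\le0$, since $ye^{-y}\le1$.

*Step 2: two properties of the sample.* Order the events in time and cut them into consecutive blocks of $L+1$. Call a block *separated* if its covariate vectors are pairwise at least $\xi$ apart.

Given all $(\tilde T_i,\Delta_i)$, the covariates of the events are independent, with uniformly bounded densities relative to $P_X$. Since $P_X$ has no atoms, for small $\xi$ each block is separated with conditional probability at least $3/4$. By Hoeffding's inequality and the Borel–Cantelli lemma, there are eventually at least $cn$ separated blocks.

Next, eventually no $\beta$ makes $\beta^TX_i$ strictly decreasing in time along more than $K\sqrt n$ events. To see this, condition on the covariates. The hyperplanes $\beta^T(X_i-X_j)=0$ produce at most $Kn^{2p}$ sign patterns. The probability that $k$ given subjects have events in a given order is at most $K^k/k!$. The union bound
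$$Kn^{2p}\binom nk\frac{K^k}{k!}\le Kn^{2p}(K'n/k^2)^k$$
is summable in $n$ for $k=\lceil(2K'n)^{1/2}\rceil$.

*Step 3: pairing events.* Take $(\theta,q)$ with $F\ge\ell_L^*-1$. Each event has a class with $q_{il}\ge1/L$, so each block contains two events that share such a class. We thus obtain one class $l$ and at least $cn$ pairs $(i_k,j_k)$, from distinct separated blocks, with weights at least $1/L$ in that class. Index the pairs in time order, with $i_k$ the earlier member.

Write $q_i=q_{il}$, $r_i=r_l(X_i)$ and $R_i=R_{il}$. Put
$$o_k=\min(r_{i_k},r_{j_k})/L,\qquad y_k=o_k(\tilde X_{i_k}/r_{i_k}-\tilde X_{j_k}/r_{j_k}).$$
Up to sign, $Ly_k=\tilde x-\vartheta\tilde x'$ with $0<\vartheta\le1$ and $|x-x'|\ge\xi$. Its norm is at least $\max\{1-\vartheta,\ \xi-K(1-\vartheta)\}\ge c$. So some coordinate $m$ has $\sum_k|y_{km}|\ge cn$.

Define $s_i$ by
$$q_{i_k}r_{i_k}s_{i_k}=-q_{j_k}r_{j_k}s_{j_k}=o_k\,\mathrm{sign}(y_{km}),$$
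and put $s_i=0$ for all other subjects. Then $|q_is_i|\le1/L$, $|s_i|\le1$ and $\sum_iq_is_i\tilde X_{im}\ge cn$.

*Step 4: splitting.* Replace class $l$ by two classes with the same $\beta_l$, with logits $\alpha_l^T\tilde x\pm\varepsilon\tilde x_m-\log2$, and with weights $q_i(1\pm s_i)/2$. The logistic denominator grows by a factor of at most $\cosh(\varepsilon\tilde x_m)\le\exp(K\varepsilon^2)$. The new risk sums are $R_i(1\pm\bar s_i)/2$, where
$$\bar s_i=R_i^{-1}\sum_{j:\tilde T_j\ge\tilde T_i}q_jr_js_j.$$

In (7), each subject loses $q_i\log2$ in the first sum. An event regains it in the second sum, and a censored subject regains it in the third. Using $\log(1+y)\le y$, the change in $F$ is at least

$$\varepsilon\sum_iq_is_i\tilde X_{im}-Kn\varepsilon^2-\sum_iq_is_i\bar s_i.\tag{8}$$

Complete pairs cancel in $\bar s_i$. Thus $\bar s_{i_k}=0$ and $\bar s_{j_k}=q_{j_k}r_{j_k}s_{j_k}/R_{j_k}$. Since $R_{j_k}\ge L^{-1}\sum_{k'\ge k}r_{j_{k'}}$, the last sum in (8) is at most
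$$\sum_k\frac{r_{j_k}}{\sum_{k'\ge k}r_{j_{k'}}}.$$

Group the terms of the sequence $(r_{j_k})$ by the length of the longest strictly decreasing subsequence ending at them. By Step 2, this splits the sequence into at most $K\sqrt n$ nondecreasing subsequences. Within one of these, the $\nu$th term from the end contributes at most $1/\nu$. The sum is therefore $O(\sqrt n\log n)$, uniformly in $(\theta,q)$. For a small fixed $\varepsilon$, (8) is eventually at least $cn$. ∎

**Part (b).** By (6), ties among the $w_k(\tau,X)/\gamma_k$ have probability zero, so $Q$ is stochastic. Some $\mathcal A_l$ has positive probability. Then column $l$ of $Q$ is strictly positive, which makes the invariant probability vector unique.

Work on the event that the strong law holds for the countably many averages used below, with $\delta$ and $\zeta$ rational. Suppose stationary points converge to the truth along a subsequence.

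Subjects with $\tilde T_j=\tau$ are censored, so their posterior weights converge uniformly to the true ones. Their contribution to $R_{il}/n$ tends to $\gamma_l$. For an event $i$ in $(\tau-\delta,\tau)$, the other subjects contribute at most $KP_n(\tau-\delta<\tilde T<\tau)$. So, as $n\to\infty$ and then $\delta\to0$, uniformly over such events,
$$R_{il}/n-\gamma_l\to0,\qquad\hat w_l(\tilde T_i,X_i)-w_l(\tau,X_i)\to0.$$

Fix $\zeta>0$. For small $\delta$ and large $n$, (3) gives $q_{il}=I(X_i\in\mathcal A_l)$ for each such event, unless the two largest values of $w_k(\tau,X_i)/\gamma_k$ are within $\zeta$ of each other. Also by (3),

$$\hat\Lambda_l(\tau)-\hat\Lambda_l(\tau-\delta)=\sum_{i:\tau-\delta<\tilde T_i<\tau}\Delta_iq_{il}/R_{il}.$$

Divide by $\delta$, and let $n\to\infty$, $\delta\to0$ and $\zeta\to0$ in that order. Events have intensity $G(t|x)\sum_k\lambda_k(t)w_k(t,x)$, and $G$ is left-continuous. Therefore
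$$\gamma_l\lambda_l(\tau-)=\sum_k\gamma_k\lambda_k(\tau-)Q_{kl}\quad\text{for every }l,$$
which is the excluded case. ∎

**Part (c).** Suppose $\hat\theta\to\theta_0$ along a subsequence. All statements below hold for large $n$, with absolute constants in $O(\cdot)$.

We have $\Pr(\Delta=1|x)=\varepsilon\cosh x+O(\varepsilon^2)$. The score equation for the logistic intercept gives $n^{-1}\sum_iq_{il}=P_n\hat p_l\to1/2$. The subjects surviving to time 1 thus carry weight at least $n\{1/2-O(\varepsilon)\}$ in each class. Hence $R_{il}\ge cn$, and (3) gives $\hat\Lambda_l(1)=O(\varepsilon)$.

It follows that survivors have $q_{il}=1/2+O(\varepsilon)$, and that $R_{il}/n=\tfrac12\sinh1+O(\varepsilon)$ for both classes. By (3), events have $q_{i1}=I(X_i>0)$ unless $|X_i|=O(\varepsilon)$.

Again by (3), the score for $\beta_1$ is $\sum_i\Delta_iq_{i1}(X_i-\bar X_i)$, where
$$\bar X_i=R_{i1}^{-1}\sum_{j:\tilde T_j\ge\tilde T_i}q_{j1}\hat r_1(X_j)X_j=\frac{e^{-1}}{\sinh1}+O(\varepsilon).$$
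Divided by $n$, this score equals
$$\frac\varepsilon2\int_0^1\Big(x-\frac{e^{-1}}{\sinh1}\Big)\cosh x\,dx+O(\varepsilon^2)=\frac\varepsilon2\Big(1-\frac2e\Big)+O(\varepsilon^2).$$
This is nonzero for small $\varepsilon$, a contradiction. ∎

### A.3 Proof of Theorem 3

We use Theorem 1 of Wong and Shen (1995), which reads as follows. There are constants $c_1,\dots,c_4>0$ with this property. Let $\mathcal F$ be a class of densities with Hellinger bracketing entropy $H(u)$, and suppose that

$$\int_{\varepsilon^2/2^8}^{\sqrt2\varepsilon}H^{1/2}(u/c_3)\,du\le c_4\sqrt n\,\varepsilon^2.\tag{9}$$

Then, with probability at least $1-4\exp(-c_2n\varepsilon^2)$,

$$P_n\log(f/f_0)<-c_1\varepsilon^2\quad\text{for all }f\in\mathcal F\text{ with }d_H(f,f_0)\ge\varepsilon.\tag{10}$$

For $M\ge1$, let $\mathcal F_M=\{f_\psi:L+J(\psi)\le M\}$.

**Lemma 2.** *The bracketing entropy of $\mathcal F_M$ satisfies $H(u)\le KM^{3/2}u^{-1}\log(e/u)$ for $0<u\le1$, with $K$ independent of $M$.*

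*Proof.* In $\mathcal F_M$ we have $L\le M$ and $\sum_l\mathrm{TV}(\eta_l)\le M$. The quantities $|\alpha_l|$, $|\beta_l|$ and $\sup|\eta_l|$ are at most $2\sqrt M$. Let $B=\exp(K\sqrt M)$ bound all class hazards, including those of the approximations below. Fix $\varepsilon\le1/5$ and cut $[0,\tau]$ into $N=\lceil\tau MB/\varepsilon^3\rceil$ equal closed cells.

For each class, mark the cells on which $\lfloor\mathrm{TV}(\eta_l;[0,t])/\varepsilon\rfloor$ is not constant. There are at most $M/\varepsilon$ marks in all, so the union $\mathcal E$ of the marked cells has length at most $\varepsilon^2/B$.

On each run of cells unmarked for class $l$, the function $\eta_l$ is within $2\varepsilon$ of a single multiple of $\varepsilon$. Let $\eta_l'$ take that value there, and let it be zero on the marked cells. There are at most $2M/\varepsilon$ runs in all. Round $\theta$ to a grid point $\theta'$ so that every $\log p_l$ and $\log r_l$ changes by at most $\varepsilon$.

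Each mark, run value and coordinate of $\theta'$ has at most $\exp[K\{\sqrt M+\log(1/\varepsilon)\}]$ possible values. So the logarithm of the number of pairs $(\psi',\mathcal E)$ is at most $KM^{3/2}\varepsilon^{-1}\log(1/\varepsilon)$.

With $y_l=\Lambda_l'(t)r_l'(x)$, we have
$$e^{-3\varepsilon}y_l-\varepsilon^2\le\Lambda_l(t)r_l(x)\le e^{3\varepsilon}y_l+\varepsilon^2.$$
On $\{\delta=1,t\in\mathcal E\}$ use the bracket $[0,B]$, whose squared size is at most $\varepsilon^2$. Elsewhere $f_\psi$ lies between
$$f^\pm=\sum_lp_l'f_l^\pm,\qquad f_l^\pm=e^{\pm5\varepsilon}(\lambda_l'r_l')^\delta\exp(-e^{\mp3\varepsilon}y_l).$$
By the triangle inequality in $\mathbb R^L$,
$$(\sqrt{f^+}-\sqrt{f^-})^2\le\sum_lp_l'f_l^+\log^2(f_l^+/f_l^-)\le K\varepsilon^2\sum_lp_l'(\lambda_l'r_l'/4)^\delta e^{-y_l/4}.$$
The last step uses $e^{-3\varepsilon}>1/2$ and $(1+y)^2e^{-y/2}\le Ke^{-y/4}$. The final sum is the density of a mixture with all hazards divided by 4, so it integrates to one. The bracket therefore has size at most $K\varepsilon$. ∎

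By Lemma 2, for $n^{-1/3}\le\varepsilon\le1$ the integral in (9) is at most $KM^{3/4}(\varepsilon\log n)^{1/2}$. So (9) holds for $\mathcal F_M$ whenever

$$KM(n^{-1}\log n)^{2/3}\le\varepsilon^2\le1.\tag{11}$$

*Step 1: existence and a crude bound.* Eventually the event times and $0$ are pairwise at least $n^{-4}$ apart, since the probability of the contrary is $O(n^{-2})$. For an event at $t$, let $t^-$ be the preceding one of these points. Then
$$\lambda_l(t)r_le^{-\Lambda_l(t)r_l}\le\lambda_l(t)/\Lambda_l(t)\le n^4\exp\{\mathrm{TV}(\eta_l;[t^-,t])\}.$$
Censored subjects have $f_\psi\le1$. Hence $P_n\log f_\psi\le4\log n+\{L+J(\psi)\}/n$.

Any $\psi$ at which (4) is at least its value at $\psi_0$ therefore has $L+J(\psi)\le K\kappa_n^{-1}\log n$. On this set, Helly's selection theorem gives pointwise convergent subsequences. Along them the likelihood converges and $J$ is lower semicontinuous. So a maximizer exists.

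*Step 2: a uniform bound on the likelihood ratio.* For integers $M\le K\kappa_n^{-1}\log n+1$, put $\varepsilon_M^2=Mn^{-2/3}\log n$. These values tend to zero uniformly, and they satisfy (11) for large $n$.

Add one point to the sample space. Replace each $f\in\mathcal F_M$ by $(1-\varepsilon_M^2)f$ plus mass $\varepsilon_M^2$ at that point. The entropy does not increase, and every new density is at distance at least $\varepsilon_M$ from $f_0$. Thus (10) gives
$$\sup_{f\in\mathcal F_M}P_n\log(f/f_0)\le-\log(1-\varepsilon_M^2)\le2\varepsilon_M^2,$$
except with probability $4\exp(-c_2Mn^{1/3}\log n)$. These probabilities are summable over $M$ and $n$. Hence, eventually,

$$\kappa_n\{J(\hat\psi)-J(\psi_0)\}+\rho_n(\hat L-L_0)\le P_n\log(f_{\hat\psi}/f_0)\le o(\kappa_n)\{\hat L+J(\hat\psi)\}.\tag{12}$$

*Step 3: the number of classes.* Since $\kappa_n=o(\rho_n)$, (12) shows that eventually $\hat L\le L_0$, $J(\hat\psi)\le K\rho_n/\kappa_n$ and $P_n\log(f_{\hat\psi}/f_0)\ge-K\rho_n$.

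Apply (10) with $M$ of order $\rho_n/\kappa_n$ and $\varepsilon^2$ a large multiple of $\rho_n$. Condition (11) holds and the error probabilities are summable. We obtain $d_H^2(f_{\hat\psi},f_0)\le K\rho_n\to0$. By Theorem 1(a), eventually $\hat L=L_0$.

*Step 4: consistency.* Now (12) gives $J(\hat\psi)\le K$ and $P_n\log(f_{\hat\psi}/f_0)\ge-K\kappa_n$. One more application of (10), with $M$ fixed, shows that eventually

$$\|\hat\psi\|_{\mathbb B}\le K,\qquad d_H^2(f_{\hat\psi},f_0)\le K\kappa_n.\tag{13}$$

By Helly's theorem, every subsequence of $\hat\psi$ has a further subsequence converging pointwise and boundedly. By (13) its limit has density $f_0$, and Theorem 1(b) identifies the limit. Bounded convergence gives the stated modes of convergence. ∎

### A.4 Proof of Theorem 4

**Lemma 3.** *Under (C1)–(C4),*
$$c\|v\|^2\le P\{\Delta(\dot\ell v)^2\}\le\mathcal I(v,v)\le K\|v\|^2\qquad(v\in\mathbb H).$$
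*Moreover, each $g_\chi$ has a version in $\mathbb B$, and these versions are bounded uniformly over targets.*

*Proof.* The upper bound is immediate from (5). Put $H_l(t)=\int_0^th_l\,d\Lambda_l$. For an event at $(t,x)$, write $q=(q_l)_l$, with $q_l=\lambda_lw_l/f_0$. Then
$$\dot\ell v=q^Th(t)+\Gamma v(t,x),$$
where $\Gamma v$ depends on $v$ only through $(a,b,H(t))$ and satisfies $\sup_x\|\Gamma v(\cdot,x)\|_{BV}\le K\|v\|$.

Let $\Sigma(t)=E\{G(t|X)f_0(t,1,X)qq^T\}$. The Gram matrix of the $w_l(t,\cdot)$ in $L_2(P_X)$ is continuous in $t$. It is nonsingular for $t>0$ by (6), and for $t=0$ by (C4). Since $G$, $f_0$ and the $\lambda_l$ are bounded above and away from zero, $\Sigma(t)$ is uniformly positive definite.

*Injectivity.* Suppose $\Delta\dot\ell v=0$ almost surely. The function $f_0\dot\ell v$ at $(t,1,x)$ is minus the $t$-derivative of
$$\sum_lp_l(x)e^{-\Lambda_l(t)r_l(x)}\big[\bar a_l(x)-r_l(x)\{H_l(t)+\Lambda_l(t)b_l^Tx\}\big].$$
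This expression vanishes at $t=0$, so it vanishes for all $t$ and almost every $x$. After the logistic denominators are cleared, Lemma 1 shows that each square bracket vanishes for $t>0$. Letting $t\to0$ gives $\bar a_l(X)=0$ for all $l$, whence $a=0$. Then $H_l(t)+\Lambda_l(t)b_l^TX=0$, whence $b=0$ and $h=0$.

*Lower bound.* Suppose $\|v_m\|=1$ and $P\{\Delta(\dot\ell v_m)^2\}\to0$. By injectivity, every weak limit point of $v_m$ is zero. Hence $(a_m,b_m)\to0$ and $H_m\to0$ uniformly, so $\Gamma v_m\to0$ uniformly. It follows that $\int h_m^T\Sigma h_m\,dt\to0$, which contradicts $\|v_m\|=1$.

*Regularity.* By the Riesz theorem, $g=g_\chi$ exists and is unique, with $\|g\|\le K$. Let $h^*$ be its functional part. On directions $(0,0,h)$ we have $\chi(v)=\int h^T\varphi\,dt$, where each $\varphi_l$ is zero or $\lambda_l$ times the indicator of an interval. Writing out $\mathcal I(g,v)=\chi(v)$ with Fubini's theorem gives, for almost every $t$,
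$$\Sigma(t)h^*(t)=\varphi(t)-E\{Gf_0\,q\,\Gamma g\}(t)+\Big(\lambda_l(t)\,P\{I(\tilde T\ge t)q_l(O)r_l(X)\dot\ell g\}\Big)_l.$$
Since $G(\cdot|x)$ is monotone, each term on the right has bounded $BV$ norm, and so do the entries of $\Sigma^{-1}$. Hence $h^*$ has a version with bounded $BV$ norm. ∎

**Part (a).** Put $\hat v=\hat\psi-\psi_0$.

*Step 1: a rate.* Let $v^*$ be $\hat v$ with its functional part replaced by $(\hat\lambda_l/\lambda_l-1)_l$. By (13), the norms $\|v^*\|$ and $\|\hat v\|$ are comparable. Let
$$\omega=|\hat\theta-\theta_0|+\sum_l\sup_t|\hat\Lambda_l-\Lambda_l|.$$
Then $\omega\le K\|v^*\|$, and $\omega\to0$ by Theorem 3. The event density $\sum_l\lambda_lw_l$ is linear in the $\lambda_l(t)$ and smooth in $(\theta,\Lambda(t))$. So, on $\delta=1$,
$$f_{\hat\psi}-f_0=f_0\,\dot\ell v^*+O\Big(\omega^2+\omega\sum_l|\hat\lambda_l(t)-\lambda_l(t)|\Big).$$
The densities are bounded, so their $L_2(\mu)$ distance is at most $Kd_H$. Lemma 3 and (13) give $c\|v^*\|\le K\sqrt{\kappa_n}+K\omega\|v^*\|$. Hence, eventually,

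$$\|\hat v\|^2\le K\kappa_n=o(n^{-1/2}).\tag{14}$$

*Step 2: the score equation.* Let $g$ range over a bounded subset of $\mathbb B$. The penalty $J$ is invariant under relabelling and Lipschitz on bounded subsets of $\mathbb B$. Comparing (4) at $\hat\psi$ and $\hat\psi\pm sg$, and letting $s\downarrow0$, gives

$$|P_n\dot\ell_{\hat\psi}g|\le K\kappa_n=o(n^{-1/2}).\tag{15}$$

*Step 3: expansion.* Put $N_v=\|v\|+\Delta\sum_l|h_l(\tilde T)|$, so that $PN_v^2\le K\|v\|^2$. The log-density is the log-sum-exp of the functions
$$\log p_l(X)+\Delta\{\eta_l(\tilde T)+\beta_l^TX\}-r_l(X)\int_0^{\tilde T}e^{\eta_l}.$$
On bounded subsets of $\mathbb B$, differentiation and the Cauchy–Schwarz inequality give
$$|D^2\log f_\psi[g,v]|\le K\|g\|_{\mathbb B}N_v,\qquad|D^3\log f_\psi[g,v,v]|\le K\|g\|_{\mathbb B}N_v^2.$$
Differentiating $\int f_\psi\,d\mu=1$ gives $P\dot\ell g=0$ and $PD^2\log f_{\psi_0}[g,v]=-\mathcal I(g,v)$. By (14), therefore,

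$$P(\dot\ell_{\hat\psi}g-\dot\ell g)^2\le K\kappa_n,\qquad|P\dot\ell_{\hat\psi}g+\mathcal I(g,\hat v)|\le K\kappa_n.\tag{16}$$

For bounded $\psi$ and $g$, the score $\dot\ell_\psi g$ is a fixed Lipschitz function of $\Delta$, of linear functions of $\tilde X$, and of functions of $\tilde T$ with bounded $BV$ norm. These scores thus form a uniformly bounded Donsker class (van der Vaart and Wellner, 1996, Theorems 2.7.5 and 2.10.6). Asymptotic equicontinuity and (16) give $(P_n-P)(\dot\ell_{\hat\psi}g-\dot\ell g)=o_p(n^{-1/2})$. Combining this with (15) and (16),
$$\mathcal I(g,\hat v)=P_n\dot\ell g+o_p(n^{-1/2})$$
uniformly in $g$.

By Lemma 3 we may take $g=g_\chi$, and then the left side is $\chi(\hat v)$. Also $\phi(\hat\psi)-\phi(\psi_0)=\chi(\hat v)+O(\|\hat v\|^2)$, uniformly over targets. This proves the expansion, and the Donsker property gives weak convergence.

*Step 4: efficiency.* The influence function $\dot\ell g_\chi$ is itself a score, and it represents the derivative of the target along every path $\psi_0+sv$. It has mean zero under every law of $(X,C)$, so it is orthogonal to the scores for that law. It is therefore the efficient influence function. Regularity and efficiency follow from van der Vaart (1998, Lemma 25.23 and Theorem 25.48). ∎

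**Part (b).** On the span $V_n$ of the $e_j$ we have $\|v\|_{\mathbb B}\le Km_n\|v\|$. The squared scores also form a bounded Donsker class. With (16), this gives, uniformly over $V_n$,
$$|P_n(\dot\ell_{\hat\psi}v)^2-\mathcal I(v,v)|=O_p(\sqrt{\kappa_n})\|v\|_{\mathbb B}^2=o_p(1)\|v\|^2.$$
Since $\hat\lambda_l\to\lambda_l$ in $L_2$, the estimated functional $\hat\chi$ converges to $\chi$ in the dual norm of $\mathbb H$. The spaces $V_n$ approximate every element of $\mathbb H$. By Lemma 3,
$$\hat\chi^T\hat{\mathcal I}^{-1}\hat\chi=\max_{v\in V_n\setminus\{0\}}\frac{\hat\chi(v)^2}{P_n(\dot\ell_{\hat\psi}v)^2}\ \longrightarrow\ \sup_{v\in\mathbb H\setminus\{0\}}\frac{\chi(v)^2}{\mathcal I(v,v)}=\mathcal I(g_\chi,g_\chi)$$
in probability. ∎

**Part (c).** If (C4) fails, there is a nonzero vector $(\nu_l)$ with $\sum_l\nu_lw_l(0,X)=0$ almost surely. Keep $\theta_0$ and set
$$\lambda_l'(t)=\lambda_l(t)+s\nu_l\{I(t<\varepsilon)-I(\varepsilon\le t<2\varepsilon)\}.$$
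For a small fixed $s>0$, this parameter $\psi'$ lies in the given neighborhood for all small $\varepsilon$. The cumulative hazards differ by $s\nu_l\varepsilon$ at $t=\varepsilon$. They agree for $t\ge2\varepsilon$, so by (C3) the labels are unambiguous.

For $t<2\varepsilon$, both $w_l$ and $w_l'$ equal $w_l(0,x)+O(\varepsilon)$. On that interval the event densities therefore differ by $O(\varepsilon)$, and the survival functions by $O(\varepsilon^2)$. Beyond it they agree. Hence $d_H^2(f_{\psi'},f_0)=O(\varepsilon^3)$.

Take $\varepsilon=cn^{-1/3}$ with $c$ small. The laws of the two samples are then within total variation distance $1/2$. Under at least one of them, any estimator errs by at least $s\varepsilon\max_l|\nu_l|/2$ with probability at least $1/4$. ∎
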